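\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\k}{\mathrm{k}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\ks}{\varkappa_*}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\uHM}{u_{\scriptscriptstyle\mathrm{HM}}}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Painlev\'e II transition asymptotics by averaging]{Transition asymptotics for the Painlev\'e II transcendent by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bothner proved that real solutions $u(x|s)$ of $u_{xx}=xu+2u^3$ pass from Ablowitz--Segur to Hastings--McLeod behavior, as $x\to-\infty$ and $|s_1|\uparrow1$, through a modulated Jacobi elliptic function. We give a short proof of this theorem. Starting from the classical asymptotics for fixed monodromy data, we obtain all uniform estimates from the differential equation, by integration by parts in action-angle variables and by Gronwall's inequality. With $t=(-x)^{3/2}$, the error terms $\cO(t^{-1/15})$ and $\cO(1/\ln t)$ of the original theorem both improve to $\cO(t^{-1/6})$.
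\end{abstract}
\maketitle

\section{Introduction and statement of results}

The second Painlev\'e equation
\begin{equation}\label{PII}
u_{xx}=xu+2u^3
\end{equation}
governs the largest eigenvalues of large Hermitian random matrices. By the work of Tracy and Widom \cite{TW}, the Airy kernel determinant equals
\[
\det(1-\gamma K_{\mathrm{Ai}})\big|_{L^2(x,\infty)}=\exp\left[-\int_x^\infty(y-x)u^2(y)\,\d y\right],\qquad 0<\gamma\le1,
\]
where $u$ solves \eqref{PII} and $u(x)\sim\sqrt\gamma\,\mathrm{Ai}(x)$ as $x\to+\infty$. For $\gamma<1$ this is an Ablowitz--Segur solution, which oscillates and decays as $x\to-\infty$. For $\gamma=1$ it is the Hastings--McLeod solution $\uHM$, which grows like $\sqrt{-x/2}$. Bothner \cite{Bo} showed that an elliptic function connects the two behaviors. His proof consists of several nonlinear steepest descent analyses, one for each range of the parameters. Our purpose is to replace them by elementary estimates for \eqref{PII}.

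We label solutions by their monodromy data, as in \cite{FN,FIKN,Bo}. With the Pauli matrices $\sigma_j$, the system
\begin{equation}\label{Lax}
\Psi_\lambda=\big[-\im(4\lambda^2+x+2u^2)\sigma_3-4\lambda u\sigma_2-2u_x\sigma_1\big]\Psi
\end{equation}
has canonical solutions $\Psi_j\sim e^{-\im(\frac43\lambda^3+x\lambda)\sigma_3}$ in the sectors $\frac\pi3(j-2)<\arg\lambda<\frac\pi3j$. The Stokes matrix $\Psi_j^{-1}\Psi_{j+1}$ is unipotent, lower triangular for odd $j$ and upper triangular for even $j$. Its off-diagonal entry $s_j$ is independent of $x$ when $u$ solves \eqref{PII}. The triple $s=(s_1,s_2,s_3)$ lies on the smooth surface
\begin{equation}\label{cubic}
s_1-s_2+s_3+s_1s_2s_3=0
\end{equation}
and determines $u=u(x|s)$. Real solutions correspond to $s_3=\bar s_1$, $s_2\in\mathbb R$. Throughout,
\[
t=(-x)^{3/2},\qquad \ks=\tfrac23\sqrt2,\qquad\text{and, for }0<|s_1|<1,\qquad v=-\ln(1-|s_1|^2),\quad\nu=\frac v{2\pi},\quad\varkappa=\frac vt .
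\]
We use three classical facts. In the first two, $s$ is \emph{fixed}, and the error terms may depend on $s$ in any way.

\begin{enumerate}
\item[(A)] For real data with $0<|s_1|<1$, as $x\to-\infty$,
\[
(-x)^{1/4}u(x|s)=\sqrt{\frac v\pi}\,\cos\Theta+o(1),\qquad\Theta=\frac23t-\nu\ln(8t)-\frac\pi4+\arg\Gamma(\im\nu)-\arg s_1 .
\]
\item[(B)] For $s=(\im\epsilon,s_2,-\im\epsilon)$ with $\epsilon=\pm1$ and $s_2\in\mathbb R$, as $x\to-\infty$,
\[
u(x|s)=-\epsilon\,\uHM(x)-\frac{s_2+o(1)}{2^{7/4}\sqrt\pi}\,(-x)^{-1/4}e^{-\ks t},\qquad\uHM(x)=\sqrt{-\frac x2}+\cO\big((-x)^{-5/2}\big).
\]
\item[(M)] For fixed $x_0$, the data $s$ for which $x_0$ is not a pole of $u(\cdot|s)$ form an open subset of the surface \eqref{cubic}, and on this set $u(x_0|s)$ and $u_x(x_0|s)$ are holomorphic in $s$.
\end{enumerate}

\begin{rem}
Formula (A) goes back to Ablowitz and Segur \cite{AS1,AS2}; for proofs see \cite{DZ} and \cite[Ch.~9]{FIKN}. For (B) see \cite{HM,DZ}, \cite[Ch.~11]{FIKN} and \cite[Theorem 4.2]{Ka}. The last reference compares $u(x|s)$ with the solution having $s_2=-s_1$, and one subtracts two instances of it. The size of the exponentially small term is needed only to make our constants uniform in $s_2$.

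Fact (M) is part of the basic monodromy theory of \eqref{Lax}, cf.\ \cite[Ch.~4]{FIKN}. Indeed, $s$ is a holomorphic function of the coefficients $(u,u_x)\in\mathbb C^2$, and this function is injective by Liouville's theorem. An injective holomorphic map between complex surfaces is biholomorphic onto an open set.
\end{rem}

\subsection{Statement of results}
Let $K,E$ be the complete elliptic integrals of modulus $\k\in(0,1)$, let $K',E'$ be those of modulus $\k'=\sqrt{1-\k^2}$, and put
\[
r=\sqrt{\frac2{1+\k^2}},\qquad\ell=\frac{1-\k}{1+\k}.
\]
For $\varkappa\in(0,\ks)$ define $\k=\k(\varkappa)$ and $V=V(\varkappa)$ by
\begin{equation}\label{modulus}
\varkappa=\frac{2r}3\left[E'-\frac{2\k^2}{1+\k^2}K'\right],\qquad V=-\frac{2r}{3\pi}\left[E-\frac{1-\k^2}{1+\k^2}K\right].
\end{equation}
The first equation has exactly one solution, see Proposition \ref{periods}. We write $\epsilon=\operatorname{sgn}(\Im s_1)$, and allow either sign if $\Im s_1=0$.

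\begin{theo}\label{main}
Fix $\delta\in(0,\ks)$ and $f_1,R>0$. There are positive constants $t_0(\delta)$, $c_0(\delta,R)$, $v_1(f_1,R)$ and $c_1(f_1,R)$ such that, for all real data with $0<|s_1|<1$ and $|s_2|\le R$,
\begin{equation}\label{ellip}
u(x|s)=-\epsilon\sqrt{-\frac x2}\,\frac{1-\k}{\sqrt{1+\k^2}}\,\cd\big(2tVK(\ell),\ell\big)+J_1(x,s),
\end{equation}
where
\begin{align}
|J_1(x,s)|&\le c_0\,\frac{\sqrt v}{1+v}\,t^{-1/6}&&\text{if}\quad t\ge t_0,\quad0<v\le t(\ks-\delta),\label{bd1}\\
|J_1(x,s)|&\le c_1\,t^{-1/6}&&\text{if}\quad v\ge v_1,\quad\ks t-f_1\le v<\ks t.\label{bd2}
\end{align}
\end{theo}

This contains the main theorem of \cite{Bo} (Theorem 1.10 in the arXiv numbering), where the two bounds are $c_0t^{-1/15}$ and $c_1/\ln t$. We deduce \eqref{bd1} from a more precise formula, which holds for every argument of $s_1$. Set
\begin{equation}\label{Wdef}
W(\varkappa,\theta)=\frac{r(1-\k)}2\,\cd\Big(\frac2\pi K(\ell)\,\theta,\ell\Big),\qquad\Phi(\varkappa)=-\pi V(\varkappa).
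\end{equation}
Since $\cd$ is even, the leading term in \eqref{ellip} is $-\epsilon\sqrt{-x}\,W(\varkappa,t\Phi(\varkappa))$.

\begin{theo}\label{sharp}
For $\delta\in(0,\ks)$ there are positive constants $t_0(\delta)$ and $c(\delta)$ such that, for all real data with $0<|s_1|<1$,
\[
\Big|u(x|s)-\sqrt{-x}\;W\big(\varkappa,\,t\Phi(\varkappa)+\psi\big)\Big|\le c\,\sqrt\varkappa\;t^{-2/3}\qquad\text{if}\quad t\ge t_0,\quad0<v\le t(\ks-\delta).
\]
Here $\psi=\arg\Gamma(\im\nu)-\nu\ln\nu+\nu-\frac\pi4-\arg s_1$.
\end{theo}

\begin{rem}
In \cite{Bo} the multiplier $s_2$ is treated as a constant (see Proposition 3.1 there) and is suppressed from the statement. Some restriction on it is necessary. By \eqref{cubic},
\begin{equation}\label{Res1}
2\Re s_1=s_2e^{-v}.
\end{equation}
If $|s_1|\uparrow1$ along a ray with $\arg s_1\ne\pm\frac\pi2$, then $s_2$ is unbounded, and Theorem \ref{sharp} shows that for fixed $\varkappa$ the error $J_1$ is not $o(t^{1/3})$. The same theorem shows that the exponent $\frac16$ in \eqref{bd1} is optimal: take $s_1=-\im\sqrt\gamma$ with $\gamma$ fixed and small, so that $\psi$ is close to $-\frac\pi4$.
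\end{rem}

\subsection{Related work and outline of paper}
The proof in \cite{Bo} builds on the sine kernel analysis of Bothner, Deift, Its and Krasovsky \cite{BDIK}. Miyahara and Yattselev \cite{MY} recently treated the analogous transition for the sinh-Gordon Painlev\'e III equation, again by Riemann--Hilbert methods.

The tools used below are old. Viewing a Painlev\'e equation as a slowly perturbed elliptic oscillator is the idea of Boutroux \cite{Bou}, developed by averaging in \cite{JK}. For formal work on the present transition and its Korteweg--de Vries counterpart see \cite{Mi,AS1}. Adiabatic invariance of the action, and the need for second order averaging to follow the phase, are standard \cite{Ku,AKN,NO}, as is the use of reversibility to remove a mean term.

What we add is the observation that these tools supply all the uniformity in the theorem. We integrate each solution from $x=-\infty$, so that (A) serves only to identify two constants of integration. Facts (A) and (B) are themselves proved by isomonodromy methods, but they involve neither elliptic functions nor a double scaling limit, and \cite{Bo} lists both behaviors as known. No result of \cite{Bo} is used. We do not discuss the separate theorems of \cite{Bo} on $|s_1|>1$ and on Stokes lines.

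Section \ref{prelim} introduces action-angle variables. Section \ref{bulk} proves Theorem \ref{sharp} and \eqref{bd1}, and Section \ref{edge} proves \eqref{bd2}. Appendix \ref{app} lists the textbook identities for elliptic integrals that we need.

\section{Preliminary steps for the transition analysis}\label{prelim}

A dot denotes $\d/\d t$. In the variables $w=u/\sqrt{-x}$ and $p=u_x/x$, equation \eqref{PII} reads
\begin{equation}\label{sys}
\dot w=\frac23p-\frac w{3t},\qquad\dot p=\frac23(2w^3-w)-\frac{2p}{3t}.
\end{equation}
Equivalently, $z=\sqrt t\,w=(-x)^{1/4}u$ satisfies
\begin{equation}\label{zeq}
\ddot z=-\frac49z+\frac{8z^3}{9t}-\frac{5z}{36t^2},\qquad\sqrt t\,p=\frac32\dot z-\frac z{4t}.
\end{equation}

\subsection{The frozen system}
Dropping the terms with $1/t$ from \eqref{sys} gives the \emph{frozen system}, which conserves $h=p^2+w^2-w^4$. Its closed orbits fill the bounded region
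\[
\mathcal D=\big\{(w,p):\ 0<h<\tfrac14,\ 2w^2<1\big\}.
\]
We label them by $\k\in(0,1)$ through
\[
a=\frac{r(1-\k)}2,\qquad b=\frac{r(1+\k)}2,\qquad h=a^2b^2=\frac14\left(\frac{1-\k^2}{1+\k^2}\right)^2 .
\]
Since $a^2+b^2=1$ and $a/b=\ell$, the orbit is $p^2=(a^2-w^2)(b^2-w^2)$, and the solution starting at $(a,0)$ is $w=a\cd(\frac23bt,\ell)$. By \eqref{Landen} its angular frequency is
\begin{equation}\label{omega}
\omega=\frac{\pi b}{3K(\ell)}=\frac{\pi r}{3K'}.
\end{equation}
Let $I$ denote the right-hand side of the first equation in \eqref{modulus}.

\begin{prop}\label{periods}
The map $h\mapsto I$ is an increasing bijection from $(0,\frac14)$ onto $(0,\ks)$. Moreover
\begin{equation}\label{ders}
\frac{\d I}{\d h}=\frac{2K'}r=\frac{2\pi}{3\omega},\qquad\frac{\d\Phi}{\d I}=-\frac K{K'},\qquad\Phi-I\frac{\d\Phi}{\d I}=\omega .
\end{equation}
For fixed $v>0$ we have
\begin{equation}\label{Phi}
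\frac{\d}{\d t}\big[t\Phi(v/t)\big]=\omega(v/t),\qquad t\Phi(v/t)=\frac23t-\nu\ln(8t)+\nu\ln\nu-\nu+o(1)\quad(t\to\infty).
\end{equation}
\end{prop}

\begin{proof}
We have $(r^2-\xi^2)(\xi^2-r^2\k^2)=4h-(\xi^2-1)^2$. Hence \eqref{ints}, with $\xi=r\mu$, gives
\[
I=\int_{r\k}^r\sqrt{4h-(\xi^2-1)^2}\,\d\xi,\qquad\Phi=\int_0^{r\k}\sqrt{(\xi^2-1)^2-4h}\,\d\xi .
\]
Thus $(I,\Phi)$ tends to $(0,\frac23)$ as $h\downarrow0$ and to $(\ks,0)$ as $h\uparrow\frac14$. The integrands vanish at the moving endpoints, so by \eqref{ints0} we get $\d I/\d h=2K'/r$ and $\d\Phi/\d h=-2K/r$. By \eqref{modulus} and Legendre's relation,
\[
\Phi+I\frac K{K'}=\frac{2r}{3K'}\big(EK'+E'K-KK'\big)=\frac{\pi r}{3K'}=\omega.
\]
This proves \eqref{ders} and the first part of \eqref{Phi}.

As $\k\uparrow1$ we have $I\sim\pi h\sim\pi\k'^4/16$, and \eqref{logs} gives $K/K'=\frac1{2\pi}\ln(16\pi/I)+o(1)$. Integrating from $I=0$, we find $\Phi=\frac23+\frac I{2\pi}\big(\ln\frac I{16\pi}-1\big)+o(I)$. This is the second part of \eqref{Phi}.
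\end{proof}

\subsection{Action-angle variables}
From now on $\k,a,\omega,\dots$ are regarded as functions of $I$. With $W$ from \eqref{Wdef}, put
\[
w=W(I,\theta),\qquad p=P(I,\theta):=\tfrac32\,\omega W_\theta(I,\theta).
\]
This is a bijection from $(0,\ks)\times\mathbb R/2\pi\mathbb Z$ onto $\mathcal D$, and the frozen flow is $\dot I=0$, $\dot\theta=\omega$. Below, \emph{smooth} means $C^\infty$ on $[0,\ks)\times\mathbb R/2\pi\mathbb Z$, including $I=0$. The words \emph{even}, \emph{odd} and \emph{mean} refer to $\theta$.

\begin{prop}\label{aa}
The functions $\omega>0$, $W/\sqrt I$ and $P/\sqrt I$ are smooth, and
\begin{equation}\label{small}
W+\im P=\sqrt{I/\pi}\,\big(e^{-\im\theta}+\cO(I)\big),\qquad I\downarrow0.
\end{equation}
In $\mathcal D$ the system \eqref{sys} takes the form
\begin{equation}\label{aasys}
\frac{\d}{\d t}\ln(tI)=\frac{F(I,\theta)}t,\qquad\dot\theta=\omega(I)+\frac{G(I,\theta)}t,
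\end{equation}
where $F$ and $G$ are smooth, $F$ is even with mean zero, and $G$ is odd.
\end{prop}

\begin{proof}
Let $m=\ell^2\in[0,1)$. The quantities $K(\ell)$, $\cd(\cdot,\ell)$, $b=(1+m)^{-1/2}$, $\omega$ and $h=m/(1+m)^2$ are $C^\infty$ in $m$, and $\d I/\d m>0$ by \eqref{ders}. So $m$ is a smooth function of $I$, with $m=I/\pi+\cO(I^2)$. As $a=b\sqrt m$, $\omega(0)=\frac23$ and $\cd(\cdot,0)=\cos$, the first sentence follows.

The frozen equations say that $2P=3\omega W_\theta$ and $2W-4W^3=-3\omega P_\theta$. Differentiating $h=P^2+W^2-W^4$ with respect to $I$ and using \eqref{ders}, we obtain
\begin{equation}\label{Jac}
W_\theta P_I-W_IP_\theta=\frac1{2\pi}.
\end{equation}
In particular the change of variables is a diffeomorphism. The system \eqref{sys} becomes
\[
W_I\dot I+W_\theta(\dot\theta-\omega)=-\frac W{3t},\qquad P_I\dot I+P_\theta(\dot\theta-\omega)=-\frac{2P}{3t}.
\]
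Solving by means of \eqref{Jac} gives \eqref{aasys} with
\[
F=1+\frac{2\pi}{3I}\big(WP_\theta-2PW_\theta\big),\qquad G=\frac{2\pi}3\big(2PW_I-WP_I\big).
\]
These functions are smooth because $W/\sqrt I$ and $P/\sqrt I$ are. Since $W$ is even and $P$ is odd, $F$ is even and $G$ is odd.

Finally, $\int_0^{2\pi}PW_\theta\,\d\theta$ vanishes at $I=0$, and its $I$-derivative is $\int_0^{2\pi}(P_IW_\theta-P_\theta W_I)\,\d\theta=1$. So this integral equals $I$. Hence $\int_0^{2\pi}(WP_\theta-2PW_\theta)\,\d\theta=-3I$, and $F$ has mean zero.
\end{proof}

\section{Transition analysis for $\varkappa\in(0,\ks-\delta]$}\label{bulk}

\subsection{Initial conditions at infinity}

\begin{lem}\label{init}
Fix real data with $0<|s_1|<1$. Then $(w,p)\in\mathcal D$ for all large $t$, and for a suitable continuous branch of $\theta$,
\[
tI\to v,\qquad\theta-t\Phi(v/t)\to\psi\qquad\text{as }t\to\infty.
\]
\end{lem}

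\begin{proof}
By (A), the function $\varrho=z-\sqrt{v/\pi}\cos\Theta$ tends to zero. By \eqref{zeq}, $\ddot\varrho$ is bounded for large $t$. Taylor's formula then gives $\dot\varrho\to0$. Since $\dot\Theta\to\frac23$, the second identity in \eqref{zeq} yields
\[
\sqrt t\,(w+\im p)=\sqrt{v/\pi}\,e^{-\im\Theta}+o(1).
\]
So $(w,p)$ eventually lies in $\mathcal D$, and $I\to0$. Comparison with \eqref{small} shows that $tI\to v$ and $\theta-\Theta\to0$ modulo $2\pi$. By \eqref{Phi}, $\Theta-t\Phi(v/t)\to\psi$.
\end{proof}

\subsection{Averaging}
Put $I_1=\ks-\delta/2$. For a smooth function $X$ with mean zero, let
\[
\widehat X(I,\theta)=\frac1{\omega(I)}\int_0^\theta X(I,\theta')\,\d\theta'.
\]
This is again smooth, and it is odd if $X$ is even.

\begin{lem}\label{avg}
Let $(I,\theta)$ solve \eqref{aasys} on $(T,\infty)$, where $T\ge1$, with $0<I\le I_1$. Let $X$ be smooth with mean zero. Then, along the solution and for $t>T$,
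\begin{equation}\label{avg1}
\int_t^\infty\frac{X\,\d\tau}{\tau^n}=\cO(t^{-n}),\qquad n=1,2.
\end{equation}
If $X$ is even, then moreover
\begin{equation}\label{avg2}
\int_t^\infty\frac{X\,\d\tau}\tau=-\frac{\widehat X}t+\cO(t^{-2}).
\end{equation}
The implied constants depend only on $X$ and $\delta$.
\end{lem}

\begin{proof}
By \eqref{aasys},
\[
\frac{\d}{\d t}\frac{\widehat X}{t^n}=\frac X{t^n}+\frac{X_n}{t^{n+1}},\qquad X_n=I(F-1)\widehat X_I+G\widehat X_\theta-n\widehat X .
\]
The functions $\widehat X$ and $X_n$ are smooth, hence bounded for $0\le I\le I_1$. Integration over $(t,\infty)$ gives \eqref{avg1}. If $X$ is even, each term of $X_1$ is odd. So $X_1$ has mean zero, and \eqref{avg1} with $n=2$ applies to it. This gives \eqref{avg2}.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
In this subsection all implied constants depend only on $\delta$.

Suppose first that $(w,p)\in\mathcal D$ and $I\le I_1$ on an interval $(T,\infty)$, where $T\ge\max\{1,v/(\ks-\delta)\}$. Integrate the first equation in \eqref{aasys} from $t$ to $\infty$. Lemma \ref{init} and \eqref{avg2} give
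\begin{equation}\label{action}
\ln\frac I\varkappa=\frac{\widehat F}t+\cO(t^{-2}),\qquad\text{in particular}\qquad\Big|\ln\frac I\varkappa\Big|\le\frac Ct
\end{equation}
with $C=C(\delta)$. Hence $I-\varkappa=I\widehat F/t+\cO(t^{-2})$. Both $I$ and $\varkappa$ lie in $[0,I_1]$, so \eqref{Phi}, \eqref{aasys} and Taylor's formula for $\omega$ yield
\[
\frac{\d}{\d t}\big[\theta-t\Phi(v/t)\big]=\omega(I)-\omega(\varkappa)+\frac Gt=\frac{G+I\omega_I\widehat F}t+\cO(t^{-2}).
\]
The function $G+I\omega_I\widehat F$ is smooth and odd, so it has mean zero. Lemma \ref{init} and \eqref{avg1} therefore give
\begin{equation}\label{angle}
\theta=t\Phi(\varkappa)+\psi+\cO(t^{-1}).
\end{equation}

We now remove the supposition. Choose $t_0\ge1$ with $(\ks-\delta)e^{C/t_0}<I_1$, and put $T_0=\max\{t_0,v/(\ks-\delta)\}$. Let $T$ be the smallest number in $[T_0,\infty)$ for which the supposition holds; it exists by Lemma \ref{init}. By \eqref{action},
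\[
\varkappa e^{-C}\le I\le(\ks-\delta)e^{C/t_0}<I_1\qquad\text{on }(T,\infty).
\]
So as $t\downarrow T$ the solution stays in a compact subset of $\{0<I<I_1\}$, and it continues within this set to the left of $T$. Minimality forces $T=T_0$. Thus \eqref{action} and \eqref{angle} hold for all $t\ge T_0$, which is the range in the theorem.

Since $W/\sqrt I$ is smooth, these two estimates give
\[
w=W(I,\theta)=W\big(\varkappa,t\Phi(\varkappa)+\psi\big)+\cO\big(\sqrt\varkappa/t\big).
\]
Multiplication by $\sqrt{-x}=t^{1/3}$ completes the proof.\qed

\subsection{Proof of Theorem \ref{main}, estimate \eqref{bd1}}
For $v\ge1$, Stirling's formula gives $\arg\Gamma(\im\nu)=\nu\ln\nu-\nu-\frac\pi4+\cO(1/v)$, and \eqref{Res1} gives $\arg s_1=\frac\pi2\epsilon+\cO(Re^{-v})$. Hence, modulo $2\pi$,
\[
\psi=-\frac\pi2(1+\epsilon)+\cO\Big(\frac1{1+v}\Big),
\]
with a constant depending only on $R$. For $v<1$ this is trivially true.

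Now $W(\varkappa,\theta-\pi)=-W(\varkappa,\theta)$, and $W_\theta=\cO(\sqrt\varkappa)$ for $\varkappa\le\ks-\delta$. Therefore
\[
W\big(\varkappa,t\Phi(\varkappa)+\psi\big)=-\epsilon W\big(\varkappa,t\Phi(\varkappa)\big)+\cO\Big(\frac{\sqrt\varkappa}{1+v}\Big).
\]
Since $1+v\le2t$, Theorem \ref{sharp} gives $J_1=\cO\big(t^{1/3}\sqrt\varkappa/(1+v)\big)$, which is \eqref{bd1}.\qed

\section{Transition analysis near the separating line $\varkappa=\ks$}\label{edge}

We show that in the range of \eqref{bd2} both $u(x|s)$ and the elliptic term are within $\cO(t^{-1/6})$ of $-\epsilon\sqrt{-x/2}$. For $u$ the reason is simple: its data are within $\cO(e^{-v})$ of
\[
s^0=(\im\epsilon,s_2,-\im\epsilon),
\]
and perturbations of $u(x|s^0)$ grow at most like $e^{\ks t}$.

\subsection{Comparison of two solutions}
For two distinct real solutions $u,u_0$ of \eqref{PII}, put
\[
\zeta=z-z_0=\sqrt t\,(w-w_0),\qquad N=\big(\ks^2\zeta^2+\dot\zeta^2\big)^{1/2}>0.
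\]

\begin{lem}\label{gron}
Assume that
\begin{equation}\label{near}
\big|w_0+\epsilon/\sqrt2\,\big|\le C_0t^{-2}\qquad\text{for }t\ge T\ge2 .
\end{equation}
There is a constant $C_1=C_1(C_0)\ge1$ such that, wherever $t\ge T$ and $N\le\sqrt t$,
\begin{equation}\label{ineq}
\Big|\frac{\d}{\d t}\ln N\Big|\le\ks+C_1\big(t^{-2}+Nt^{-1/2}\big).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{zeq} we have $\ddot\zeta=Q\zeta$ with
\[
Q=-\frac49+\frac89\big(w^2+ww_0+w_0^2\big)-\frac5{36t^2}=\ks^2+\cO\big(t^{-2}+Nt^{-1/2}\big),
\]
because $\ks^2=\frac89$. Now use $N\dot N=(\ks^2+Q)\zeta\dot\zeta$ and $|\zeta\dot\zeta|\le N^2/(2\ks)$.
\end{proof}

For a single value of $s_2$ the next lemma is immediate from (B). Its only purpose is uniformity in $s_2$.

\begin{lem}\label{unif}
There are $T$ and $C_0$, depending only on $R$, such that $u(\cdot|s^0)$ satisfies \eqref{near} whenever $|s_2|\le R$.
\end{lem}

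\begin{proof}
By (B), the solution $u_0=-\epsilon\,\uHM$, which corresponds to $s_2=0$, satisfies \eqref{near} with absolute constants. For $s_2\neq0$, apply Lemma \ref{gron} to $u_0$ and $u=u(\cdot|s^0)$. By (B), $\limsup e^{\ks t}|\zeta|\le R$ as $t\to\infty$. Then $Q\to\ks^2$ and $\dot\zeta=-\int_t^\infty Q\zeta\,\d\tau$, so $\limsup e^{\ks t}N<2R$.

Increase $T$ so that $4Re^{-\ks T}\le1$ and $C_1\int_T^\infty(\tau^{-2}+4Re^{-\ks\tau})\,\d\tau\le\ln\frac32$. If $t\ge T$ and $N(\tau)\le4Re^{-\ks\tau}$ on $[t,\infty)$, then integrating \eqref{ineq} from infinity gives $N(t)\le3Re^{-\ks t}$. By continuity, $N\le4Re^{-\ks t}$ on all of $[T,\infty)$, and the claim follows.
\end{proof}

\begin{prop}\label{sol}
There is $v_1=v_1(f_1,R)$ such that, if $|s_2|\le R$, $v\ge v_1$ and $\ks t-f_1\le v<\ks t$, then $u(x|s)$ satisfies
\[
w=-\epsilon/\sqrt2+\cO(t^{-1/2}).
\]
The implied constant depends only on $f_1$ and $R$.
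\end{prop}

\begin{proof}
Take $T,C_0$ from Lemma \ref{unif}, and compare $u=u(\cdot|s)$ with $u_0=u(\cdot|s^0)$. From \eqref{Res1} and $|s_1|^2=1-e^{-v}$ we get $|s-s^0|=\cO(e^{-v})$. The data $s^0$ range over a compact set, and none of the corresponding solutions has a pole at $x_0=-T^{2/3}$. So (M) gives $N(T)\le C_2e^{-v}$ for all large $v$, with $C_2=C_2(R)$.

Put $\Lambda=2C_2e^{C_1+1}$ and $t_*=(v+f_1)/\ks$. Take $v_1\ge\ks T$ so large that the bound on $N(T)$ holds and $2C_1\Lambda e^{f_1}t_*^{-1/2}\le1$ for $v\ge v_1$. We claim that
\begin{equation}\label{boot}
N(\tau)\le\Lambda e^{\ks\tau-v}\qquad\text{for }T\le\tau\le t_*.
\end{equation}
It holds strictly at $\tau=T$. Suppose it holds on $[T,t']$ with $t'\le t_*$. The function $\Lambda e^{\ks\tau-v}\tau^{-1/2}$ has logarithmic derivative at least $\frac12$ for $\tau\ge2$, and it equals $\Lambda e^{f_1}t_*^{-1/2}$ at $t_*$. Hence $N\le\sqrt\tau$ on $[T,t']$ and $C_1\int_T^{t'}N\tau^{-1/2}\,\d\tau\le1$. Integration of \eqref{ineq} gives
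\[
N(t')\le N(T)\,e^{\ks t'+C_1+1}\le\tfrac12\Lambda e^{\ks t'-v}.
\]
By continuity \eqref{boot} follows, and in particular $u$ has no pole on this interval.

The values of $t$ in the statement lie in $[T,t_*]$. For them, $|w-w_0|\le\Lambda e^{f_1}/(\ks\sqrt t)$, and \eqref{near} completes the proof.
\end{proof}

\subsection{The elliptic term}

\begin{prop}\label{ell}
If $v\ge1$ and $\ks t-f_1\le v<\ks t$, then
\[
W\big(\varkappa,t\Phi(\varkappa)\big)=1/\sqrt2+\cO(t^{-1/2}),
\]
with a constant depending only on $f_1$.
\end{prop}

\begin{proof}
We have $\ks-\varkappa\le f_1/t$. Since $\d I/\d h\ge\pi/\sqrt2$ and $\frac14-h\ge\k^2/4$, it follows that $\k=\cO(t^{-1/2})$ and $a=1/\sqrt2+\cO(t^{-1/2})$. As $t>1$, it suffices to treat large $t$, for which $K=\cO(1)$.

The ratio $K/K'$ decreases in $I$, and $\Phi$ vanishes at $\ks$. So \eqref{ders} gives $0<\Phi(\varkappa)\le(\ks-\varkappa)K/K'$, and by \eqref{omega},
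\[
0<\frac{t\Phi(\varkappa)}{\omega(\varkappa)}\le\frac{3f_1K}{\pi r}=\cO(1).
\]
Now $W(\varkappa,t\Phi(\varkappa))$ is the position, after the bounded time $t\Phi/\omega$, of the frozen solution that starts at $(a,0)$. This starting point is within $\cO(t^{-1/2})$ of the equilibrium $(1/\sqrt2,0)$, and the frozen vector field is Lipschitz on $\overline{\mathcal D}$. Gronwall's inequality gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{main}, estimate \eqref{bd2}}
By Propositions \ref{sol} and \ref{ell},
\[
J_1=t^{1/3}\big[w+\epsilon W(\varkappa,t\Phi(\varkappa))\big]=\cO(t^{-1/6}).
\]
This completes the proof of Theorem \ref{main}.\qed

\appendix
\section{Identities for elliptic integrals and functions}\label{app}

The following facts are standard, see \cite[Chs.~19 and 22]{NIST}. Put $\Delta(\mu)=(1-\mu^2)(\mu^2-\k^2)$. Then
\begin{equation}\label{ints0}
\int_\k^1\frac{\d\mu}{\sqrt\Delta}=K',\qquad\int_\k^1\frac{\mu^2\,\d\mu}{\sqrt\Delta}=E',\qquad\int_0^\k\frac{\d\mu}{\sqrt{-\Delta}}=K,\qquad\int_0^\k\frac{\mu^2\,\d\mu}{\sqrt{-\Delta}}=K-E.
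\end{equation}
Integrating the derivative of $\mu\sqrt{\pm\Delta}$ eliminates the fourth moments and gives
\begin{equation}\label{ints}
\int_\k^1\sqrt\Delta\,\d\mu=\frac{(1+\k^2)E'-2\k^2K'}3,\qquad\int_0^\k\sqrt{-\Delta}\,\d\mu=\frac{(1+\k^2)E-(1-\k^2)K}3.
\end{equation}
Landen's transformation and Legendre's relation read
\begin{equation}\label{Landen}
K(\ell)=\frac{1+\k}2K',\qquad EK'+E'K-KK'=\frac\pi2.
\end{equation}
As $\k\uparrow1$,
\begin{equation}\label{logs}
K=\ln\frac4{\k'}+o(1),\qquad K'=\frac\pi2+\cO(\k'^2).
\end{equation}
Finally, $y(\xi)=\cd(\xi,\ell)$ is even and satisfies $y(0)=1$, $y_\xi^2=(1-y^2)(1-\ell^2y^2)$ and $y(\xi+2K(\ell))=-y(\xi)$. For real $\xi$, both $y$ and $K(\ell)$ are analytic in $\ell^2\in[0,1)$.

\end{document}
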